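# THE LARGEST ENTRY OF A SAMPLE CORRELATION MATRIX: SHARP CONDITIONS FROM POLYNOMIAL TO EXPONENTIAL DIMENSION

Claude

*Autonomous unpublished manuscript*

Let $L_n$ be the largest absolute sample correlation between two columns of an $n$ by $p$ matrix with i.i.d. entries. For growth rates of $p$ ranging from powers of $n$ up to $\log p=o(n)$, we give one tail condition that is necessary and sufficient for the Gumbel limit of $nL_n^2$ to hold up to that rate. No moment is assumed in advance. In particular, the limit holds for sub-Gaussian entries whenever $p\to\infty$ and $\log p=o(n)$, with an explicit centering. When $\log p\sim\gamma n^\beta$, $0<\beta<1$, we find the exact value of $\gamma$ at which the limit breaks down. When $\log p\sim\gamma n$ we identify the limit of $L_n$.

**1. Introduction.** Let $\{\xi,\xi_i,x_{ki};\ k,i\ge1\}$ be nondegenerate i.i.d. random variables and let $p=p_n\to\infty$. Write $\bar x_i$ and $s_i^2=n^{-1}\sum_{k\le n}(x_{ki}-\bar x_i)^2$ for the mean and variance of the $i$th column of $(x_{ki})_{k\le n,\,i\le p}$. Set

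$$(1.1)\qquad \rho_{ij}=\frac{\sum_{k=1}^n(x_{ki}-\bar x_i)(x_{kj}-\bar x_j)}{ns_is_j},\qquad L_n=\max_{1\le i<j\le p}|\rho_{ij}|,$$

with $0/0=0$. We say that the *Gumbel law* holds if there are constants $c_n\sim4\log p$ such that

$$(1.2)\qquad P(nL_n^2-c_n\le y)\to\exp\bigl(-e^{-y/2}/\sqrt{8\pi}\bigr),\qquad y\in\mathbb R.$$

Jiang [6] introduced $L_n$ to test independence. Assuming that $n/p$ has a positive finite limit and $E|\xi|^{30+\varepsilon}<\infty$, he proved (1.2) with

$$(1.3)\qquad c_n=4\log p-\log\log p.$$

The Gumbel law implies the *weak law*

$$(1.4)\qquad \sqrt{n/\log p}\;L_n\to2\quad\text{in probability.}$$

Zhou [15] lowered the moment condition to $x^6P(|\xi_1\xi_2|\ge x)\to0$. Liu, Lin and Shao [10] showed that $n^{1+2\kappa}P(|\xi_1\xi_2|\ge\sqrt{n\log n})\to0$ suffices when $p\asymp n^\kappa$. For $p\asymp n$, Li, Liu and Rosalsky [7] found a necessary and sufficient condition among laws with more than two moments. Li, Qi and Rosalsky [8] extended it to laws with finite variance.

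Larger dimensions were studied by Cai and Jiang [2] and by Shao and Zhou [13]. The latter proved, for finite variance and $0<\beta\le1$, that (1.4) holds for all $p$ with $\log p=o(n^\beta)$ exactly when $Ee^{u|\xi|^{4\beta/(1+\beta)}}<\infty$ for some $u>0$. They obtained the limiting distribution for $\beta\le1/2$. They left open the distribution for $\beta>1/2$, and the limit of $L_n$ when $\log p\asymp n$. To our knowledge these ranges have been treated only for spherically distributed columns [3]. See [5] for a recent account of the literature.

Call a positive function $\Lambda$ on a half-line a *growth rate* if $\Lambda(x)/\log x$ is nondecreasing and $\Lambda(x)/x$ decreases to $0$. Examples are $\kappa\log x$, $(\log x)^2$, $x^\beta$ with $0<\beta<1$, and $x/\log x$. Put $q_n=\lceil e^{\Lambda(n)}\rceil$. A sequence $p\to\infty$ is *dominated by* $\Lambda$ if $p\le q_{Kn}$ for some integer $K$ and all large $n$. Our main result follows.

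THEOREM 1.1. *For any nondegenerate $\xi$ and any growth rate $\Lambda$, the following are equivalent.*

(a) *For every $\varepsilon>0$,*

$$(1.5)\qquad nP\Bigl(\max_{1\le i<j\le q_n}|\xi_i\xi_j|>\varepsilon\sqrt{n\Lambda(n)}\Bigr)\to0.$$

(b) *The Gumbel law holds for every sequence dominated by $\Lambda$.*

(c) *The weak law holds for every sequence dominated by $\Lambda$.*

To describe $c_n$, suppose $E\xi=0$ and $E\xi^2=1$, and write $m_k=E\xi^k$. Let $X,Y$ be independent copies of $\xi$ and put

$$(1.6)\qquad f_t(x,y)=xy-\tfrac t2(x^2+y^2),\qquad W=f_t(X-a,Y-a).$$

If all moments are finite, consider the equations $EWe^{\lambda W}=0$ and $E(X-a)e^{\lambda W}=0$ as formal power series in $(\lambda,a,t)$. Their linear parts are $\lambda-t$ and $-a$, so they have a unique formal solution $\lambda(t),a(t)$ vanishing at $0$. At this solution define

$$(1.7)\qquad I(t)=-\log Ee^{\lambda W}=\frac{t^2}2-\frac{m_3^2}6t^3+\frac{6+3m_3^4-(m_4-3)^2}{24}t^4+\cdots.$$

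Let $I_k$ be the sum of the terms of degree at most $k$.

THEOREM 1.2. *Suppose $E\xi=0$ and $E\xi^2=1$. In* (i) *and* (ii), *assume either that* (1.5) *holds for all $\varepsilon>0$ and $p$ is dominated by $\Lambda$, or that the hypothesis of Theorem* 1.4(i) *below holds.*

(i) *If $\log p=o(n^{1/3})$, then* (1.2) *holds with* (1.3).

(ii) *If all moments are finite, $k\ge2$ and $\log p=o(n^{(k-1)/(k+1)})$, then* (1.2) *holds with $c_n=nt_n^2$, where $t_n\sim2\sqrt{(\log p)/n}$ solves*

$$(1.8)\qquad e^{-nI_k(t)}+e^{-nI_k(-t)}=2p^{-2}\sqrt{\log p}.$$

(iii) *If $Ee^{u\xi^2}<\infty$ for some $u>0$, then* (1.7) *converges near $0$. For every $p\to\infty$ with $\log p=o(n)$, the conclusion of* (ii) *holds with $I$ in place of $I_k$.*

For $\log p=o(n^{1/2})$, equation (1.8) with $k=3$ gives

$$c_n=4\log p-\log\log p+2\log\cosh\bigl(\tfrac43m_3^2n^{-1/2}(\log p)^{3/2}\bigr)+o(1).$$

Theorem 2.2 of [13] has $\frac83m_3^2n^{-1/2}(\log p)^{3/2}$ in place of the $\log\cosh$ term. When $m_3\ne0$ and $\log p\gg n^{1/3}$, the two differ by $2\log2+o(1)$. In that range negative correlations do not contribute to $L_n$, whereas (4.12) of [13] gives both tails the same weight.

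The next two theorems concern a single sequence $p$.

THEOREM 1.3. *Let $p\asymp n^\kappa$ with $\kappa>0$. If $\kappa<1/2$, assume $E\xi^2<\infty$. The following are equivalent:*

(i) $nP(\max_{i<j\le p}|\xi_i\xi_j|>\sqrt{n\log n})\to0$;

(ii) (1.2) *holds with* (1.3);

(iii) $P(L_n>C\sqrt{(\log n)/n})\to0$ *for some $C$.*

For $\kappa=1$ this removes the variance assumption from [8].

THEOREM 1.4. *Suppose $E\xi=0$, $E\xi^2=1$ and $0<\beta<1$. Put $\alpha=4\beta/(1+\beta)$,*

$$\theta=\sup\{u\ge0:Ee^{u|\xi|^\alpha}<\infty\},\qquad \gamma_\beta=\frac{4^\beta\,\theta^{1+\beta}}{(1-\beta)^{1-\beta}(1+\beta)^{1+\beta}}.$$

(i) *If $\limsup n^{-\beta}\log p<\gamma_\beta$, the Gumbel law holds.*

(ii) *If $n^{-\beta}\log p\to\gamma\in(\gamma_\beta,\infty)$, even the weak law fails.*

Thus, when $0<\theta<\infty$, a constant factor in the sample size can decide whether the Gumbel law holds. This explains the factor $K$ in the definition of domination.

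COROLLARY 1.1. *Let $\xi$ be nondegenerate and $0<\beta\le1$. The Gumbel law holds for all $p\to\infty$ with $\log p=o(n^\beta)$ if and only if $Ee^{u|\xi|^{4\beta/(1+\beta)}}<\infty$ for some $u>0$.*

Finally, let $\mu$ be the law of $\xi$ and let $H$ denote relative entropy. Call a compactly supported law $\nu$ on $\mathbb R^2$ *admissible* if its marginals $\nu_1,\nu_2$ are nondegenerate and

$$H(\nu_1|\mu)<\gamma,\qquad H(\nu_2|\mu)<\gamma,\qquad H(\nu|\mu\otimes\mu)<2\gamma.$$

Let $r(\gamma)$ be the supremum of $|\operatorname{corr}(\nu)|$ over admissible $\nu$. Put $\gamma_0=-\log\max_x\mu(\{x\})$, which is infinite if $\mu$ has no atoms.

THEOREM 1.5. *If $\xi$ is nondegenerate and $n^{-1}\log p\to\gamma\in(0,\infty)$ with $\gamma\ne\gamma_0$, then $L_n\to r(\gamma)$ in probability.*

We do not settle the boundary values $\gamma_\beta$ and $\gamma_0$, or the fluctuations in Theorem 1.5. We give no necessary condition for growth slower than every power of $n$. We also do not know whether (ii) implies (i) in Theorem 1.3 when $\kappa<1/2$ and no variance is assumed.

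Several ideas come from earlier work. The use of Poisson approximation follows [6]. Conditions on the largest product in a row appear in [9] and [7], and truncation of products at a small multiple of $\sqrt{n\log p}$ appears in [10]. The form $f_t$ is used in [13], as is the idea of deriving tail bounds from one large row. The competition between one large summand and a Gaussian remainder, which underlies Theorem 1.4, goes back to Nagaev [11]. Theorem 1.5 uses the method of types [4].

The main new tool is Lemma 2.3, an exact tail estimate for $\rho_{12}$ obtained by Cramér's change of measure. It is valid however slowly $(\log p)/n$ tends to zero. For Gaussian and spherical samples, sharp tail estimates are in [14].

Section 2 contains the lemmas and Section 3 the proofs of the theorems. The Appendix states the quoted results.

**2. Auxiliary lemmas.** Constants $C,c>0$ do not depend on $n$, and estimates are meant for large $n$. Put

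$$\ell=\log p,\qquad \tau=2\sqrt{\ell/n},\qquad\text{so that } e^{-n\tau^2}=p^{-4}.$$

Given levels $M,N$ depending on $n$, let $G=\{|X|\le M,\ |Y|\le M,\ |XY|\le N\}$. Let $G_{ij}$ be the event that $(x_{ki},x_{kj})$ satisfies these three inequalities for every $k\le n$. Lemmas 2.1–2.4 assume the following.

CONDITION (H). $E\xi=0$, $E\xi^2=1$, $p\to\infty$, $\tau\to0$ and $\sqrt n/\log n\le M\le N\le\infty$. For some $\delta\in(0,2]$, $\xi$ has a finite moment of order greater than $2+\delta$, and either $\delta=2$ or $n\tau^{2+\delta}\to0$. With $w_K(x)=(1+|x|)^{2+\delta}e^{K\tau^2x^2}$,

$$(2.1)\qquad E\bigl[w_K(X)w_K(Y)e^{2\tau|XY|};G\bigr]=O(1)\quad\text{for every fixed }K.$$

Write $\delta'=\min(\delta,1)$ and $R=(1+|X|)(1+|Y|)$. The Markov and Hölder inequalities give

$$(2.2)\qquad P(G^c)=O(\tau^{2+\delta}),\qquad E[R;G^c]=O(\tau^{1+\delta}),\qquad E[R^2;G^c]=O(\tau^\delta).$$

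We often use the fact that, for $j=1,2$ and $0<d\le1$, the degree $j$ Taylor polynomial of $e^z$ has error at most $|z|^{j+d}e^{|z|}$.

LEMMA 2.1. *Let $U,U_1,\dots,U_n$ be i.i.d. and centered, with a law that may depend on $n$. Suppose $Ew_K(U)=O(1)$ for every $K$. For $B\subset\{1,\dots,n\}$ put $\bar U=n^{-1}\sum_{k\in B}U_k$ and $D=n^{-1}\sum_{k\in B}(U_k^2-EU^2)$. Then*

$$P(|\bar U|>r)\le2e^{-cnr\min(r,\tau)},\qquad r>0.$$

*Also, for each $K$ and $n\ge n_0(K)$,*

$$P(|D|>r)\le3e^{-Kn\tau^2r^2},\qquad 0<r\le1.$$

PROOF. For $|u|\le\tau$ we have $Ee^{uU}\le e^{Cu^2}$. The Chernoff bound with $u=\min(\tau,r/(2C))$ gives the first inequality. For $|u|\le2K\tau^2$ we have $Ee^{u(U^2-EU^2)}\le\exp(C_K|u|^{1+\delta/2})$. Taking $u=2K\tau^2r$,

$$P(|D|>r)\le2\exp\bigl(-2Kn\tau^2r^2+C_K'n\tau^{2+\delta}r^{1+\delta/2}\bigr).$$

The last term in the exponent is $o(n\tau^2r^2)$ if $\delta=2$, and $o(1)$ otherwise. □

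Since $M\le N$, restricting (2.1) to $|Y|\le1$ shows that $E[w_K(\xi);|\xi|\le M]=O(1)$. Conditioned on $|\xi|\le M$, the variable $\xi$ has mean $o(\tau)$ and variance tending to $1$. So by Lemma 2.1 there is a constant $C$ such that, for each fixed $\eta>0$,

$$(2.3)\qquad P\Bigl(\max_k|x_{k1}|\le M,\ \text{and}\ |\bar x_1|>C\tau\ \text{or}\ |s_1^2-1|>\eta\Bigr)\le p^{-8}.$$

LEMMA 2.2. *Let $t=t_n$, of either sign, satisfy $|t|\sim\tau$. There are $\lambda=t+O(\tau^{1+\delta'})$ and $a=O(\tau^{1+\delta'})$ such that $W$ in* (1.6) *satisfies*

$$(2.4)\qquad E[We^{\lambda W};G]=0,\qquad E[(X-a)e^{\lambda W};G]=0.$$

*For any such choice, $J_n(t):=-\log E[e^{\lambda W};G]=t^2/2+O(\tau^{2+\delta'})$.*

PROOF. Consider the box $|\lambda|\le3\tau/2$, $|a|\le\tau$. With $z=\tau(1+|X|+|Y|)$ we have

$$|W-XY|\le C\tau(1+X^2+Y^2)\le CRz,\qquad z+z^2\le C(\tau R)^{\delta'}e^{\tau^2(X^2+Y^2)}.$$

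Hence (2.1) gives, uniformly on the box and for every $K$,

$$(2.5)\qquad E\bigl[(R+|W|)^{2+\delta}e^{K\tau^2(X^2+Y^2)+2\tau|W|};G\bigr]=O(1).$$

Both $|W^2-X^2Y^2|$ and $|(X-a)W-X^2Y|$ are at most $CR^2(z+z^2)$. Also $EW=-t+O(\tau^2)$. Together with (2.2), these facts yield

$$E[W;G]=-t+O(\tau^{1+\delta'}),\qquad E[W^2;G]=1+O(\tau^{\delta'}),$$
$$E[X-a;G]=-a+O(\tau^{1+\delta'}),\qquad E[(X-a)W;G]=O(\tau^{\delta'}).$$

Expanding the exponential and bounding remainders by (2.5), we obtain

$$(2.6)\qquad E[e^{\lambda W};G]=1-\lambda t+\lambda^2/2+O(\tau^{2+\delta'}),$$

$$E[We^{\lambda W};G]=\lambda-t+O(\tau^{1+\delta'}),\qquad E[(X-a)e^{\lambda W};G]=-a+O(\tau^{1+\delta'}).$$

So the continuous map

$$(\lambda,a)\mapsto\bigl(\lambda-E[We^{\lambda W};G],\ a+E[(X-a)e^{\lambda W};G]\bigr)$$

sends the box into itself. By Brouwer's theorem it has a fixed point, which solves (2.4). The three expansions give the stated estimates. □

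LEMMA 2.3. *Let $|t|\sim\tau$ and put $\omega_n=(\tau\sqrt{2\pi n})^{-1}$. For each fixed $h\in\mathbb R$,*

$$P\bigl(nt(\rho_{12}-t)>h,\ G_{12}\bigr)\sim\omega_ne^{-nJ_n(t)-h}.$$

PROOF. *Step 1: change of measure.* Let $P_*$ make the rows of the first two columns i.i.d., each with density $e^{\lambda W+J_n(t)}1_G$ relative to $\mu\otimes\mu$. Write $X_k=x_{k1}-a$, $Y_k=x_{k2}-a$, $S=\sum_kf_t(X_k,Y_k)$ and $A=\{nt(\rho_{12}-t)>h\}$. The required probability equals $e^{-nJ_n(t)}E_*[e^{-\lambda S};A]$.

By (2.4) and symmetry, $X_k$, $Y_k$ and $W$ are centered under $P_*$, and $E_*X_k^2=E_*Y_k^2$. Bound (2.5) gives uniform integrability, so all three variances tend to $1$. It also shows that Lemma 2.1 applies to $X_k$ and $Y_k$, and that

$$E_*|W|^3\le\tau^{\delta'-1}E_*\bigl[|W|^{2+\delta'}(\tau|W|)^{1-\delta'}\bigr]=O(\tau^{\delta'-1}).$$

Split the rows into halves $B_1,B_2$. By Lemma A.1, the distribution function of $\lambda S$ is uniformly within $o(\omega_n)$ of that of a centered normal law with standard deviation asymptotic to $\tau\sqrt n$. The analogous statement holds for the sum over either half. In particular, each of these sums falls in any given unit interval with probability at most $C\omega_n$. For fixed $z$, dominated convergence now gives

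$$(2.7)\qquad E_*[e^{-\lambda S};\lambda S>z]=\int_z^\infty e^{-x}P_*(z<\lambda S\le x)\,dx\sim\omega_ne^{-z}.$$

Summing over unit intervals also gives, for any $z$ that is a function of the rows in $B_i$,

$$(2.8)\qquad E_*\bigl[e^{-\lambda S};\lambda S>z\bigm|\text{rows in }B_i\bigr]\le C\omega_ne^{-z}.$$

*Step 2: the nonlinear term.* With $\bar X,\bar Y$ the means of the $X_k$ and $Y_k$, direct calculation gives

$$S/n=(\rho_{12}-t)s_1s_2+f_t(\bar X,\bar Y)-\tfrac t2(s_1-s_2)^2.$$

When $s_1s_2>0$, the event $A$ is therefore $\{\lambda S>h+Z\}$, where

$$Z=h\bigl((\lambda/t)s_1s_2-1\bigr)+n\lambda f_t(\bar X,\bar Y)-\tfrac12n\lambda t(s_1-s_2)^2.$$

Define $\bar X_i,\bar Y_i,D_{X,i},D_{Y,i}$ as in Lemma 2.1 with $B=B_i$. Let

$$\Omega_i=\{|\bar X_i|,|\bar Y_i|\le K\tau;\ |D_{X,i}|,|D_{Y,i}|\le1/4\},$$

where $K$ is fixed so large that $P_*(\Omega_i^c)\le e^{-6n\tau^2}$. Put

$$\Gamma_i=\bigl[n\tau(\bar X_i^2+\bar Y_i^2)+n\tau^2(D_{X,i}^2+D_{Y,i}^2)\bigr]1_{\Omega_i}.$$

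By Lemma 2.1, for each $K'$ and all large $n$, we have $P_*(\Gamma_i>v)\le10e^{-K'v}$ for all $v>0$. Thus, for any fixed $C,\eta>0$,

$$(2.9)\qquad E_*[e^{C\Gamma_i};\Gamma_i>\eta]\to0.$$

We have $s_1^2=E_*X_1^2+D_{X,1}+D_{X,2}-\bar X^2$, and similarly for $s_2^2$. On $\Omega_1\cap\Omega_2$ both lie in $[1/3,2]$. Using $|D|\le(n\tau^2)^{-1}+n\tau^2D^2$, we find a constant $C_0$ such that

$$|Z|\le o(1)+C_0\max(\Gamma_1,\Gamma_2)\quad\text{on }\Omega_1\cap\Omega_2,$$

where the $o(1)$ is nonrandom.

*Step 3: removal of $Z$.* Fix $\eta>0$ and let $\Omega=\Omega_1\cap\Omega_2\cap\{\Gamma_1,\Gamma_2\le\eta\}$. By (2.6) at $\pm\lambda$, we have $E_*e^{-2\lambda S}\le e^{3n\tau^2}$. The Cauchy–Schwarz inequality gives

$$E_*[e^{-\lambda S};\Omega_1^c\cup\Omega_2^c]=O(e^{-3n\tau^2/2})=o(\omega_n).$$

On the remainder of $A\setminus\Omega$, some $i$ satisfies $\Gamma_i>\eta$ and $\lambda S>h-1-C_0\Gamma_i$. Hence (2.8) and (2.9) give $E_*[e^{-\lambda S};A\setminus\Omega]=o(\omega_n)$. They also give $E_*[e^{-\lambda S};\lambda S>z,\ \Omega^c]=o(\omega_n)$ for each fixed $z$.

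On $\Omega$, the event $A$ lies between the two events $\{\lambda S>h\pm(1+C_0)\eta\}$. Apply (2.7) and let $\eta\to0$. □

LEMMA 2.4. *Put $A_{ij}(u)=\{|\rho_{ij}|>u\}\cap G_{ij}$. For every $\lambda_0>0$ there is $t_n\sim\tau$ with $\binom p2P(A_{12}(t_n))\to\lambda_0$. For any such sequence and any fixed $h$,*

$$P\Bigl(\bigcup_{i<j}A_{ij}\bigl(t_n+h/(nt_n)\bigr)\Bigr)\to1-\exp(-\lambda_0e^{-h}).$$

*The same holds with $\rho_{ij}$ in place of $|\rho_{ij}|$.*

PROOF. Let $F(u)=\binom p2P(A_{12}(u))$. Lemma 2.3, applied to $t$ and $-t$, shows that $F(t+h/(nt))\sim e^{-h}F(t)$ whenever $t\sim\tau$. Put $\eta_n=\tau^{\delta'/2}+\ell^{-1/2}$. Lemmas 2.2 and 2.3 give $F((1-\eta_n)\tau)\to\infty$ and $F((1+\eta_n)\tau)\to0$. So $t_n=\inf\{u:F(u)\le\lambda_0\}$ satisfies $t_n\sim\tau$. For every $h>0$,

$$F(t_n)\le\lambda_0\le F\bigl(t_n-h/(nt_n)\bigr)\sim e^hF(t_n).$$

Thus $F(t_n)\to\lambda_0$.

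By Lemma A.2 it remains to prove $P(A_{12}(t)\cap A_{13}(t))=o(p^{-3})$ for $t\sim\tau$. Let $T_{kj}$ equal $x_{k1}x_{kj}$ if this pair satisfies the inequalities defining $G$, and $0$ otherwise. By (2.3), apart from probability $3p^{-8}$, the two events force $|\sum_kT_{kj}|\ge0.98n\tau$ for $j=2,3$.

For any choice of signs, $T=\pm T_{12}\pm T_{13}$ has $ET=o(\tau)$ and $ET^2\to2$. Take $u=3\tau/4$. Since $|T|\le2\max_j|T_{1j}|$, (2.1) bounds $E|T|^{2+\delta'}e^{u|T|}$. Hence $Ee^{uT}=1+(1+o(1))u^2$. The Chernoff bound leaves a probability of at most

$$4\exp\bigl\{-n\tau^2\bigl(1.47-\tfrac9{16}-o(1)\bigr)\bigr\}\le p^{-3.5}.$$

The one-sided case is identical. □

By Lemma 2.3, the choice $\lambda_0=(8\pi)^{-1/2}$ corresponds to

$$(2.10)\qquad e^{-nJ_n(t_n)}+e^{-nJ_n(-t_n)}\sim2p^{-2}\sqrt\ell.$$

Also $\sqrt{t_n^2+y/n}=t_n+(y/2+o(1))/(nt_n)$. Therefore, under (H), the Gumbel law holds with $c_n=nt_n^2$ provided that, for every $t\sim\tau$,

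$$(2.11)\qquad P\Bigl(\bigcup_{i<j}\{|\rho_{ij}|>t\}\cap G_{ij}^c\Bigr)\to0.$$

The remaining lemmas do not assume (H). For $x,z\in\mathbb R^m$ write

$$\langle x,z\rangle=\sum_k(x_k-\bar x)(z_k-\bar z),\qquad \|x\|^2=\langle x,x\rangle=m^{-1}\sum_{k<l}(x_k-x_l)^2.$$

If $x$ is exchangeable and nonconstant, the coordinates of $(x-\bar x)/\|x\|$ have second moments $1/m$ and mixed moments $-1/(m(m-1))$. So for exchangeable $x$ independent of $z$,

$$(2.12)\qquad E\frac{\langle x,z\rangle^2}{\|x\|^2\|z\|^2}\le\frac1{m-1}.$$

Suppose that two columns $x,z$ of length $n-1$, with correlation $\rho'$, are extended by a row $(x_0,z_0)$. Put $\tilde x=\sqrt{1-1/n}\,(x_0-\bar x)$ and define $\tilde z$ likewise. The new correlation is

$$(2.13)\qquad \rho=\frac{\tilde x\tilde z+\rho'\|x\|\|z\|}{\sqrt{(\tilde x^2+\|x\|^2)(\tilde z^2+\|z\|^2)}}.$$

For $y\ge1$ define

$$Q(y)=\inf\{x\ge0:P(|\xi|>x)\le1/y\},\qquad V(y)=E\min(\xi^2,Q(y)^2).$$

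Then $Q(y)^2\le yV(y)$ and $V(y)\uparrow E\xi^2$. Put $\sigma_n^2=100nV(n)$ and $\hat x=\min(|x|/\sigma_n,1)$.

LEMMA 2.5. *If $u_n\to0$, $\sqrt n\,u_n\to\infty$ and $P(L_n>u_n)\to0$, then*

$$(2.14)\qquad nP\Bigl(\max_{i<j\le p}\hat\xi_i\hat\xi_j>10u_n\Bigr)\to0\quad\text{and}\quad \sqrt n\,p\,P\bigl(|\xi|>\sigma_n\sqrt{10u_n}\bigr)\to0.$$

PROOF. Let $F_k$ be the event that row $k$ contains a pair with $\hat x_{ki}\hat x_{kj}>10u_n$, and let $\pi_n=P(F_k)$. On $F_k$ select the first such pair. The other $n-1$ rows of these two columns are independent of row $k$.

With probability at least $e^{-2}$, all their entries are at most $Q(n)$ in absolute value. By Markov's inequality and (2.12), the following then holds with probability at least $e^{-2}-0.03>0.1$: both sums of squares are at most $\sigma_n^2$, and $|\rho'|\le10/\sqrt{n-2}$. Let $F_k'\subset F_k$ be the event that this happens.

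On $F_k'$, the two means are at most $\sigma_n/\sqrt{n-1}$ in absolute value, while both selected entries exceed $10u_n\sigma_n$. So $|\tilde x|\ge|x_{ki}|/2$ and $|\tilde z|\ge|x_{kj}|/2$ in (2.13), and

$$|\rho_{ij}|\ge\hat x_{ki}\hat x_{kj}/5-|\rho'|>u_n.$$

If $\pi_n>0$, apply Bonferroni's inequality to the first $m=\min(n,\lceil1/(10\pi_n)\rceil)$ rows:

$$P(L_n>u_n)\ge\frac{m\pi_n}{10}-\binom m2\pi_n^2\ge\frac1{20}\min(n\pi_n,1/10).$$

This proves the first limit. The second follows from it, because two of $|\xi_1|,\dots,|\xi_p|$ exceed $x$ with probability at least $c\min(1,pP(|\xi|>x))^2$. □

LEMMA 2.6. *Each of the following implies $E\xi^2<\infty$.*

(i) *$P(L_n>n^{-1/3})\to0$ for one sequence $p\ge c\sqrt n$.*

(ii) *For some $\kappa>0$, the weak law holds for every $p\to\infty$ with $p\le\lceil n^\kappa\rceil$.*

PROOF. (i) By (2.14), $Q(n)^2\le Cn^{2/3}V(n)$. Therefore

$$V(2n)\le V(n)+Q(2n)^2/n\le V(n)+Cn^{-1/3}V(2n).$$

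Iterating along powers of $2$ shows that $V$ is bounded.

(ii) Suppose $V(y)\to\infty$. We claim that $V(y)\le CV(y^{3/4})$ for large $y$. If not, let $y\to\infty$ along a sequence on which $V(y^{3/4})=o(V(y))$. Take two columns $x,z$ of length $m=\lceil y\log y\rceil$.

Let $x^*$ be $x$ clipped at $\pm Q(y)$. By Chebyshev's inequality, $\sum_k(x_k^*)^2=(1+o_P(1))mV(y)$. For each fixed $v$ we have $E|x_1^*|\le v+\sqrt{V(y)P(|\xi|>v)}$, so $E|x_1^*|=o(\sqrt{V(y)})$. Applying a 1-Lipschitz map to every coordinate cannot increase $\|\cdot\|$. Hence

$$\|x\|^2\ge\|x^*\|^2=(1+o_P(1))mV(y).$$

Let $x'$ be $x$ clipped at $\pm Q(y^{3/4})$, and let $x''=x-x'$. Then $\|x'\|^2=O_P(mV(y^{3/4}))=o_P(\|x\|^2)$ and $\|x''\|\le\|x\|$. Decompose $z$ in the same way and write

$$\langle x,z\rangle=\langle x',z\rangle+\langle x'',z'\rangle+\langle x'',z''\rangle.$$

By (2.12), the first two terms are $o_P(\|x\|\|z\|/\sqrt m)$. With probability tending to $1$, the supports of $x''$ and $z''$ are disjoint and have size at most $m^{1/3}$. In that case the Cauchy–Schwarz inequality gives

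$$|\langle x'',z''\rangle|=m|\overline{x''}\,\overline{z''}|\le2m^{-2/3}\|x''\|\|z''\|.$$

So $\sqrt m\,\rho_{12}\to0$ in probability along these sample sizes. If $p\to\infty$ slowly enough, then $P(\sqrt mL_m>1)\to0$ along them. This contradicts the weak law and proves the claim.

Iterating the claim gives $V(y)\le(\log y)^C$. Now apply (2.14) with $p=\lceil n^\kappa\rceil$ and $u_n=3\sqrt{\ell/n}$. We get $Q(n^{1/2+\kappa})^2\le\sqrt n(\log n)^C$, and so $Q(y)^2\le y^{1-c}$ for large $y$. Then $E\xi^2=\int_1^\infty Q(y)^2y^{-2}\,dy<\infty$, a contradiction. □

A growth rate is continuous and increasing, and $\Lambda(Kx)\le K\Lambda(x)$ for $K\ge1$. Put $b(y)=(y\Lambda(y))^{1/4}$. If $\kappa=\lim\Lambda(x)/\log x$ is finite, let $\delta=\min(\kappa,1)$. Otherwise let $\delta=2$.

LEMMA 2.7. *Suppose that*

$$(2.15)\qquad \sqrt n\,q_nP(|\xi|>\varepsilon b(n))\to0\quad\text{for every }\varepsilon>0.$$

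*Then the following hold for each $\varepsilon\in(0,1]$.*

(i) *For large $y$ and $x=\varepsilon b(y)$, we have $P(|\xi|>x)\le x^{-2-2\delta}e^{-\Lambda(y)/4}$.*

(ii) $nq_nP(|\xi|>\varepsilon\sqrt n)\to0$.

PROOF. Using (2.15) with $n=\lceil y\rceil$ and $\varepsilon/2$, we get $P(|\xi|>\varepsilon b(y))\le y^{-1/2}e^{-\Lambda(y)}$. By the choice of $\delta$, $b(y)^{2+2\delta}\le y^{1/2}e^{3\Lambda(y)/4}$ for large $y$. This gives (i).

For (ii), choose $y$ with $b(y)=\sqrt n$. Then $y/n=\sqrt{y/\Lambda(y)}\to\infty$, and the quantity in (ii) is at most $2\sqrt{\Lambda(y)}\,e^{\Lambda(n)-\Lambda(y)}$. Since $\Lambda(x)/\log x$ is nondecreasing,

$$\Lambda(y)-\Lambda(n)\ge\Lambda(y)\frac{\log(y/\Lambda(y))}{2\log y}.$$

The right side is at least $\Lambda(y)/4$ if $\Lambda(y)\le\sqrt y$. Otherwise it is at least $\Lambda(y)/(4\log\Lambda(y))$. In both cases it is much larger than $\log\Lambda(y)$. □

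**3. Proof of main results.**

PROOF OF THEOREM 1.1. Clearly (b) implies (c).

*(a) implies (b).* As at the end of the proof of Lemma 2.5, (a) implies (2.15). By Lemma 2.7(i), $\xi$ has finite moments of all orders below $2+2\delta$. By Lemma 2.7(ii) and $\sqrt n=o(b(n)^2)$, condition (a) is preserved under affine changes of $\xi$. We may thus assume $E\xi=0$ and $E\xi^2=1$.

Let $p\le q_{Kn}$. Then $\tau\le K_0\sqrt{\Lambda(n)/n}$ for some $K_0\ge1$. If $\delta\ne2$, then $\ell=O(\log n)$ and so $n\tau^{2+\delta}\to0$. Fix $\varepsilon>0$ with $48K_0\varepsilon^2\le1$, and put

$$N=\varepsilon^2b(n)^2,\qquad M=\varepsilon_n\sqrt n.$$

Here $1/\log n\le\varepsilon_n\to0$ so slowly that $nq_{Kn}P(|\xi|>M)\to0$, which is possible by Lemma 2.7(ii). Apply (1.5) at the index $Kn$, using $b(Kn)^2\le Kb(n)^2$. It follows that all the events $G_{ij}$ occur with probability tending to $1$. Thus (2.11) holds, and only (2.1) remains to be checked.

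Let $g(x)=\tau\min(x^2,N)$. For $x=\varepsilon b(y)$ we have

$$g(x)\le K_0\varepsilon^2\Lambda(y)\le\Lambda(y)/48.$$

For $y\ge n$ this follows from $\Lambda(n)\le\Lambda(y)$, and for $y\le n$ from $\Lambda(n)/n\le\Lambda(y)/y$. Lemma 2.7(i) now gives $P(|\xi|>x)\le x^{-2-2\delta}e^{-12g(x)}$ for $x\ge x_1$, where $x_1$ does not depend on $n$. Since $g(2x)\le4g(x)$, summing over dyadic intervals yields

$$E\bigl[(1+|\xi|)^{2+\delta}e^{3g(\xi)}\bigr]=O(1).$$

On $G$ we have $\tau|XY|\le g(X)+g(Y)$. Also $\tau M^2=o(N)$, so for any fixed $K'$ we eventually have $K'\tau^2x^2\le g(x)$ for all $|x|\le M$. This proves (2.1).

*(c) implies (a).* By Lemma 2.6(ii), $E\xi^2<\infty$, so $\sigma_n^2\le Cn$. Fix an integer $K$ and apply Lemma 2.5 with $p=q_{Kn}$ and $u_n=3\sqrt{\ell/n}$. Given a large $m$, take $n=\lceil m/K\rceil$. Then $q_m\le p$ and $n\ell\le2m\Lambda(m)/K$. We obtain

$$(3.1)\qquad mP\Bigl(\max_{i<j\le q_m}\min(|\xi_i|,\sqrt n)\min(|\xi_j|,\sqrt n)>C_1K^{-1/2}b(m)^2\Bigr)\to0,$$

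where $C_1$ does not depend on $K$. Since $b(m)=o(\sqrt m)$ and $K$ is arbitrary, (2.15) follows. By Lemma 2.7(ii), removing the truncation at $\sqrt n$ changes the probability in (3.1) by $o(1/m)$. This gives (a). □

PROOF OF THEOREM 1.4. Let $\theta>0$ and $\ell=O(n^\beta)$, and fix $0<u<\theta$. Take

$$\delta=2,\qquad M=\sqrt n/\log n,\qquad N=\varepsilon n^{(1+\beta)/2}.$$

On $G$,

$$\tau|XY|\le\tau N^{1-\alpha/2}|XY|^{\alpha/2}\le C\varepsilon^{1-\alpha/2}(|X|^\alpha+|Y|^\alpha).$$

Moreover $\tau^2x^2\le\tau^2M^{2-\alpha}|x|^\alpha=o(|x|^\alpha)$ for $|x|\le M$. So (H) holds if $\varepsilon$ is small enough. Since $M^\alpha/n^\beta\to\infty$, all entries are bounded by $M$ with probability tending to $1$.

Let $\phi(s)=1-(1-s)_+^2$, which is subadditive on $[0,\infty)$. If $\ell\sim\gamma n^\beta$ with $\gamma>0$, then $(n\tau)^{\alpha/2}\sim A\ell$, where $A=2^{\alpha/2}\gamma^{\alpha/4-1}$. The ratio $\phi(s)/s^{\alpha/2}$ is largest at $s=1-\beta$, where it equals $(1+\beta)(1-\beta)^{(1-\beta)/(1+\beta)}$. Consequently

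$$(3.2)\qquad \gamma<\gamma_\beta\iff\theta A>\max_{s>0}\phi(s)/s^{\alpha/2},$$

and the same holds with both inequalities reversed.

(i) We verify (2.11). Passing to subsequences, we may assume $\ell/n^\beta\to\gamma<\gamma_\beta$. If $\gamma=0$, then

$$np^2P(|XY|>N)\le Cnp^2e^{-2uN^{\alpha/2}}\to0,$$

which suffices.

Let $\gamma>0$. By (3.2) we can choose $u<\theta$ and $\eta_0>0$ such that

$$2\ell\,\phi\bigl(|xy|/(n\tau)\bigr)\le(1-\eta_0)\,2u|xy|^{\alpha/2}\quad\text{for all }x,y.$$

Since $Ee^{2u|XY|^{\alpha/2}}<\infty$ and $N^{\alpha/2}\asymp\ell$, there is $c_1>0$ with

$$(3.3)\qquad E\bigl[e^{2\ell\phi(|XY|/(n\tau))};|XY|>N\bigr]\le p^{-c_1}.$$

Suppose that $|\rho_{12}|>t\sim\tau$, that both columns are bounded by $M$, and that $G_{12}$ fails. Put $v_k=|x_{k1}x_{k2}|/(n\tau)$, and let $B\neq\varnothing$ be the set of rows with $|x_{k1}x_{k2}|>N$. Fix $\eta>0$. By (2.3), apart from probability $2p^{-8}$,

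$$\Bigl|\sum_{k\notin B}T_{k2}\Bigr|\ge rn\tau,\qquad r=\Bigl(1-2\eta-\sum_{k\in B}v_k\Bigr)_+,$$

with $T_{k2}$ as in the proof of Lemma 2.4.

Uniformly for $|z|\le\tau$, we have $Ee^{zT_{12}}=\exp(z^2/2+o(\tau^2))$. So for a fixed set $B$, and conditionally on its rows, the displayed event has probability at most $2p^{-2r^2+o(1)}$. By subadditivity, $r^2\ge1-4\eta-\sum_{k\in B}\phi(v_k)$. Integrating with (3.3) and summing over $B$, we bound the total probability by

$$2p^{-8}+2p^{-2+8\eta+o(1)}\sum_{j\ge1}(np^{-c_1})^j.$$

This is $o(p^{-2})$ if $8\eta<c_1$. A union bound over pairs gives (2.11).

(ii) Suppose that the weak law holds. By (2.14), $P(|\xi|>Cn^{(1+\beta)/4})\le1/p$ for large $n$, so $\theta>0$. Also $\theta<\infty$, because $\gamma_\beta<\gamma$.

Put $s=1-\beta$. By (3.2) we can choose $\theta<\theta'<\theta''$ with $\psi:=\theta''As^{\alpha/2}<\phi(s)$. After replacing $\xi$ by $-\xi$ if necessary, there are arbitrarily large $z$ with $P(\xi>z)\ge e^{-\theta'z^\alpha}$. Along these values choose $n$ so that $sn\tau\sim z^2$. Then $z^\alpha\sim As^{\alpha/2}\ell$. With probability tending to $1$, at least $p'=\lceil p^{1-\psi}\rceil$ entries of the first row exceed $z$.

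The last $n-1$ rows of the first $p'$ such columns form an i.i.d. array satisfying (H). Apply the one-sided form of Lemma 2.4 with $\lambda_0$ arbitrarily large. It shows that some pair of these shortened columns has correlation at least $(1+o_P(1))\tau\sqrt{1-\psi}$.

By (2.3), all shortened columns have mean $O(\tau)$ and variance $1+o_P(1)$, uniformly. The entries of the first row are at most $M=o(\sqrt n)$. So (2.13) gives

$$L_n/\tau\ge s+\sqrt{1-\psi}+o_P(1).$$

Since $\sqrt{1-\psi}>\sqrt{1-\phi(s)}=1-s$, this contradicts the weak law. □

PROOF OF THEOREM 1.2. Under either hypothesis for (i) and (ii), we have verified (H) and (2.11). It remains to evaluate (2.10).

(i) In both settings $n\tau^{2+\delta'}\to0$. So $nJ_n(\pm t)=nt^2/2+o(1)$, and (1.3) satisfies (2.10).

(ii) For every $j$ we now have $P(G^c)=O(\tau^j)$. Hölder's inequality and (2.5) also give $E[R^je^{3\tau|W|/2};G]=O(1)$. By Taylor's formula, $E[e^{\lambda W};G]$ and the left sides of (2.4) differ by $O(\tau^{k+1})$ from the degree $k$ truncations of their formal series.

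The truncated system has the invertible linear part $(\lambda-t,-a)$. By the inverse function theorem, the solution of (2.4) is within $O(\tau^{k+1})$ of the degree $k$ truncation of $(\lambda(t),a(t))$. Hence $J_n(t)=I_k(t)+O(\tau^{k+1})$, and $n\tau^{k+1}\to0$ by assumption. Equation (1.8) has a solution $t_n\sim\tau$ by the intermediate value theorem, and this solution satisfies (2.10).

(iii) Condition (H) holds with $\delta=2$ and $M=N=\infty$, and (2.11) is trivial. The expectations in Lemma 2.2 are analytic in $(\lambda,a,t)$ near $0$. The analytic implicit function theorem gives $J_n=I$.

It remains to check the coefficients in (1.7). We have $a(t)=O(t^2)$, and $\partial_a\log Ee^{\lambda W}=O(t^3)$ for such $a$. So setting $a=0$ changes $I$ only by $O(t^5)$. The first four cumulants of $f_t(X,Y)$ are

$$-t,\qquad 1+\tfrac12(m_4-1)t^2,\qquad m_3^2-3(m_4-1)t+O(t^2),\qquad m_4^2-3+O(t).$$

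Evaluating the cumulant series at its stationary point in $\lambda$ gives (1.7). □

PROOF OF THEOREM 1.3. Take $\Lambda(x)=\kappa\log x$. Then $p$ is dominated by $\Lambda$, and $q_{Kn}\le C_Kp$ for each $K$. The pairs among $C_Kp$ indices can be covered by a bounded number of index sets of size $p$. So (i), and the first limit in (2.14), extend from $p$ to $q_{Kn}$ variables.

If (i) holds, taking $n=\lceil m/K\rceil$ with $K$ large gives (1.5) for every $\varepsilon$. Conversely, (1.5) at the index $Kn$ gives (i). By Theorems 1.1 and 1.2(i), condition (1.5) implies (ii), and (ii) clearly implies (iii).

If (iii) holds, then $E\xi^2<\infty$, by assumption or by Lemma 2.6(i). Lemma 2.5 then gives (3.1), and (1.5) follows as before. □

PROOF OF COROLLARY 1.1. Sufficiency follows from Theorem 1.4(i) if $\beta<1$, and from Theorem 1.2(iii) if $\beta=1$. For necessity, Lemma 2.6(i) with $p=n$ gives finite variance, and Lemma A.4 applies. □

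PROOF OF THEOREM 1.5. Partition $\mathbb R$ into intervals of length $\varepsilon$, and $\mathbb R^2$ into the product cells. The *type* of a column, or of a pair of columns, is the empirical distribution of the cells it visits.

*Lower bound.* Fix an admissible $\nu$. Passing to cell probabilities does not increase relative entropy. Choose types $\pi_n$ that converge to the cell probabilities of $\nu$ and have the same finite support. Let $a_0$ be the probability that a pair has type $\pi_n$. Let $a_1,a_2$ be the probabilities that a column has the first or the second marginal of $\pi_n$ as its type. By Lemma A.3, $p^2a_0$, $pa_1$ and $pa_2$ tend to infinity.

Let $Z$ count the pairs of type $\pi_n$ whose first column is in the first half of the matrix and whose second column is in the second half. By exchangeability, given one column of the correct marginal type, the pair has type $\pi_n$ with probability $a_0/a_1$ or $a_0/a_2$, respectively. Hence

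$$\frac{\operatorname{Var}Z}{(EZ)^2}\le C\Bigl(\frac1{p^2a_0}+\frac1{pa_1}+\frac1{pa_2}\Bigr)\to0.$$

A pair of type $\pi_n$ has correlation $\operatorname{corr}(\nu)+O(\varepsilon)+o(1)$. Letting $\varepsilon\to0$ gives $L_n\ge r(\gamma)-o_P(1)$.

*Two cases in which $r(\gamma)=1$.* Let $\mu_A$ be $\mu$ conditioned on a bounded set $A$, and put $h_A=-\log\mu(A)$. By convexity, the law $(1-\eta)\mu_A^{\otimes2}+\eta\mu_B^{\otimes2}$ satisfies the entropy constraints if $(1-\eta)h_A+\eta h_B<\gamma$. If $d$ is the distance between the means of $\mu_A$ and $\mu_B$, its correlation is

$$\frac{\eta(1-\eta)d^2}{\eta(1-\eta)d^2+(1-\eta)\operatorname{Var}\mu_A+\eta\operatorname{Var}\mu_B}.$$

If $\gamma>\gamma_0$, take $A$ to be a largest atom, $B$ a short interval around another point of the support, and then $\eta$ small.

If $Ee^{u\xi^2}=\infty$ for all $u>0$, there are intervals $B=[z,z+1]$ with $|z|\to\infty$ and $h_B=o(z^2)$. Fix $A$ with $h_A<\gamma/2$ and take $\eta=\gamma/(2h_B)$.

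In both cases the correlation can be made arbitrarily close to $1$. So $r(\gamma)=1$ and the upper bound is trivial.

*Upper bound.* It remains to treat sub-Gaussian $\xi$ with $\gamma<\gamma_0$. By the Chernoff bound, all columns have sum of squares at most $Cn$ with probability tending to $1$. A pair of such columns occupies only $O(\sqrt n)$ cells, since $O(\sqrt n)$ of its rows lie outside the disc of radius $n^{1/4}$. So only $\exp(O(\sqrt n\log n))$ types are possible.

By Lemma A.3 and a union bound, with probability tending to $1$, every column type has relative entropy at most $\gamma+\varepsilon$ and every pair type at most $2\gamma+\varepsilon$. Given a pair $(i,j)$, let $\nu$ have its type as cell probabilities and be proportional to $\mu\otimes\mu$ within each cell. Then $\nu$ has compact support and bounded second moments, and it obeys the same entropy bounds.

The marginal variances of $\nu$ are bounded below, uniformly for small $\varepsilon$. Indeed, a law with variance at most $v$ puts mass at least $1-\sqrt v$ on an interval of length $2v^{1/4}$. The largest $\mu$-mass of such an interval tends to $e^{-\gamma_0}$ as $v\to0$. So the relative entropy of such a law has lower limit at least $\gamma_0>\gamma$.

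It follows that $\rho_{ij}=\operatorname{corr}(\nu)+O(\varepsilon)$. Fix a bounded $A$ with $h_A<\gamma/2$ and put $\eta=2\varepsilon/\gamma$. By convexity, $(1-\eta)\nu+\eta\mu_A^{\otimes2}$ is admissible. Its correlation differs from that of $\nu$ by $O(\varepsilon)$. Therefore $L_n\le r(\gamma)+O(\varepsilon)$ with probability tending to $1$. □

## APPENDIX

The first result is the Berry–Esseen inequality; see [12].

LEMMA A.1. *Let $Z_1,\dots,Z_m$ be i.i.d. with mean $0$ and variance $\sigma^2>0$. The distribution function of $\sum_kZ_k$ differs from that of $N(0,m\sigma^2)$ by at most $CE|Z_1|^3/(\sigma^3\sqrt m)$, where $C$ is an absolute constant.*

The second is a special case of Theorem 1 in [1].

LEMMA A.2. *Let $z_1,\dots,z_p$ be i.i.d. random vectors, and let $A_{ij}=\{(z_i,z_j)\in A\}$ for a symmetric measurable set $A$. Then*

$$\Bigl|P\Bigl(\bigcap_{i<j}A_{ij}^c\Bigr)-e^{-\binom p2P(A_{12})}\Bigr|\le p^3P(A_{12})^2+p^3P(A_{12}\cap A_{13}).$$

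The third is the basic estimate of the method of types; see Chapter 2 of [4].

LEMMA A.3. *Let $\pi_0$ be a law on a countable set, and let $\pi$ be a possible empirical distribution of $n$ points, supported on $d$ elements. An i.i.d. sample of size $n$ from $\pi_0$ has empirical distribution $\pi$ with probability between $(n+1)^{-d}e^{-nH(\pi|\pi_0)}$ and $e^{-nH(\pi|\pi_0)}$.*

The last is Theorem 2.1(ii) of [13]. It is used only in Corollary 1.1.

LEMMA A.4. *Let $0<\operatorname{Var}\xi<\infty$ and $0<\beta\le1$. If* (1.4) *holds for every $p\to\infty$ with $\log p=o(n^\beta)$, then $Ee^{u|\xi|^{4\beta/(1+\beta)}}<\infty$ for some $u>0$.*
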